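\documentclass[aps,preprint,nofootinbib]{revtex4}
\usepackage{amssymb,amsmath,amsfonts,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newenvironment{pf}{\par\noindent\textit{Proof.} }{\hfill$\square$\par\medskip}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\coker}{\operatorname{Coker}}
\newcommand{\diag}{\operatorname{diag}}
\numberwithin{equation}{section}
\renewcommand{\theequation}{\arabic{section}.\arabic{equation}}
\begin{document}
\title{Yang-Mills Instanton Sheaves with Arbitrary Topological Charge\\
and the Number of Their Sheaf Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct $SL(2,C)$ Yang-Mills (weakly) instanton sheaves on $CP^{3}$ in
closed form for every topological charge $k$, and we determine exactly how
many sheaf points they can have. Write $n=p(p+1)/2+j$ with $0\leq j\leq p$.
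Biquaternion ADHM data of charge $k$ with $n$ sheaf points, counted with
multiplicity, exist if and only if $p\leq k$ and $j<(k-p+1)(k-p+2)/2$. Thus the
maximum is $k(k+1)/2$, and there are gaps below it once $k\geq4$. Every allowed
value is attained by a limit of instanton bundles. We also give the complete
lists for nondegenerate data, for data with singular curves, and for framed
reflexive instanton sheaves of higher rank.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The ADHM construction \cite{ADHM} describes $SU(2)$ Yang-Mills (YM) instantons
by two matrices $\alpha$ and $\beta$ of linear forms on $CP^{3}$. Both have
maximal rank everywhere, so that $\ker\beta/\im\alpha$ is a vector bundle.
Frenkel and Jardim \cite{FJ} showed that the complex ADHM equations lead to
sheaves as well. Lai, Lee and Tsai \cite{Ann} obtained $SL(2,C)$ instantons
with $16k-6$ real parameters by replacing quaternions with biquaternions. They
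then found data for which the rank of $\alpha$ drops at certain \emph{sheaf
points}, first for charge two \cite{Ann2} and then for charges three and four
\cite{LLT}. In \cite{LLT} they left the construction for general charge $k$ as
an open question. Their later papers \cite{Lines,Ext} treat charge two in more
detail. In particular, \cite{Ext} obtains new $2$-instanton sheaves by allowing
the two centres to be null separated.

In this paper, we answer the question for all $k$ and classify the numerical
types that occur. The cokernel of $\beta$ is a sheaf supported on the sheaf
points. Our main result, Theorem~\ref{main}, lists all its possible Hilbert
polynomials at each charge. Each of them is realized by explicit data whose
isolated sheaf points are simple. The number of isolated sheaf points can be as
large as $k(k+1)/2$, and for nondegenerate data of charge $k\geq2$ the maximum
is $k(k-1)/2+1$. Not all smaller totals occur. For example, a $4$-instanton can
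have $8$ or $10$ sheaf points, counted with multiplicity, but never $9$.

Several mathematical works are close to ours. Arbitrary solutions of the
complex ADHM equations correspond to framed perverse instantons \cite{HL,HJM}.
Rank two instanton sheaves with $\beta$ everywhere surjective are known in
every charge \cite{JMT}, but they are singular only along curves \cite{GJ}, and
we will see that they never come from biquaternion data unless they are
bundles. Degenerations of bundles to point singularities are studied in
\cite{Chen}. For biquaternion data with a finite number $n$ of sheaf points,
$\ker\beta/\im\alpha$ is a semistable reflexive sheaf with $c_{2}=k$ and
$c_{3}=2n$. In that case the two upper bounds above also follow from
Hartshorne's bounds on $c_{3}$ \cite{H1}, and gaps in $c_{3}$ for stable
reflexive sheaves were found by Mir\'{o}-Roig \cite{MR}. These results do not
decide which values come from ADHM data. Our Lemma~\ref{split} is modelled on
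two properties of the spectrum of a stable rank two reflexive sheaf
\cite{H1,H2}. We prove it directly from the ADHM equations, in any rank and
without assuming stability or a finite singular set. Our examples start from
the Jackiw-Nohl-Rebbi (JNR) solutions \cite{JNR,CFGT}, whose bundles correspond
to skew lines \cite{H0}. We let the lines meet.

The plan of the paper is the following. Section II recalls the biquaternion
construction and states the main theorem. Section III constructs the sheaves,
and section IV proves that no other types occur. Section V treats distinct
sheaf points, prescribed sheaf loci and higher rank. Section VI is a short
conclusion.

\section{Biquaternions, ADHM Data and Sheaf Points}

Let $[x:y:z:w]$ be coordinates on $CP^{3}$. We put $\eta=(x,y)^{T}$ and
$\zeta=(z,w)^{T}$, and denote the line $z=w=0$ by $\ell_{\infty}$. An
\emph{ADHM datum} of charge $k$ and rank $N$ consists of matrices
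\begin{equation}
X=zB_{11}+wB_{21},\quad Y=zB_{12}+wB_{22},\quad I=zI_{1}+wI_{2},\quad
J=zJ_{1}+wJ_{2}
\end{equation}
of sizes $k\times k$, $k\times k$, $k\times N$ and $N\times k$, which satisfy
the complex ADHM equations
\begin{equation}
[X,Y]+IJ=0.\label{adhm}
\end{equation}
Equivalently, $\beta\alpha=0$ for the maps
$\cO(-1)^{k}\xrightarrow{\alpha}\cO^{2k+N}\xrightarrow{\beta}\cO(1)^{k}$ given by
\begin{equation}
\alpha=\begin{bmatrix}X+x\\ Y+y\\ J\end{bmatrix},\qquad
\beta=\begin{bmatrix}-Y-y & X+x & I\end{bmatrix}.
\end{equation}

A biquaternion $q$ is a complex $2\times2$ matrix. Its biconjugate is
$q^{\circledast}=\epsilon^{-1}q^{T}\epsilon$, where
$\epsilon=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$, and its
norm square is $q^{\circledast}q=\det q$. For a matrix of biquaternions,
$\circledast$ includes transposition. A \emph{biquaternion datum} is a
$(k+1)\times k$ biquaternion matrix
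\begin{equation}
A=\begin{bmatrix}\lambda_{1\times k}\\ b_{k\times k}\end{bmatrix},\qquad
b_{ij}=b_{ji},\qquad (A^{\circledast}A)_{ij}\in C.\label{quad}
\end{equation}
This is the quadratic condition of \cite{Ann,LLT} in canonical
form.\footnote{In \cite{Ann,LLT} the matrix $A^{\circledast}A$ is also taken to
be diagonal. Our restrictions hold without this normalization. In the examples
of subsection III.B it is real symmetric, so a real orthogonal change of basis
makes it diagonal.} The rearrangement rule of \cite{Ann2} amounts to
\begin{equation}
\binom{X_{ij}}{Y_{ij}}=b_{ij}\zeta,\qquad
J=\begin{bmatrix}\lambda_{1}\zeta&\cdots&\lambda_{k}\zeta\end{bmatrix},\qquad
I=J^{T}\epsilon.
\end{equation}
Indeed, $(A^{\circledast}A)_{ij}$ is a scalar exactly when
$\sum_{a}(A_{ai}\zeta)^{T}\epsilon\,(A_{aj}\zeta)$ vanishes identically, and
this sum is the $(i,j)$ entry of $[X,Y]+IJ$. So biquaternion data are the rank
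two ADHM data with $X,Y$ symmetric and $I=J^{T}\epsilon$.

For any ADHM datum we put
\begin{equation}
Q=\coker\beta,\qquad Z=\operatorname{Supp}Q.
\end{equation}
The \emph{sheaf locus} $Z$ is where the stable condition fails. It does not
meet $\ell_{\infty}$, so $\dim Z\leq1$. For biquaternion data, $\beta$ is
$\alpha^{T}$ times a constant invertible matrix. Hence $Q=\coker\alpha^{T}$,
and $Z$ is also where the costable condition fails. Biquaternion data with $Z$
finite and nonempty give weakly instanton sheaves in the sense of \cite{LLT}.

We write the Hilbert polynomial of $Q$ as
\begin{equation}
\chi(Q(l))=e(l+2)+n
\end{equation}
and call $(e,n)$ the \emph{type} of the datum. Lemma~\ref{push} will show that
$e,n\geq0$. The integer $e$ is the degree of the one-dimensional part of $Q$.
If $e=0$, then $n$ is the number of sheaf points, each counted with the length
of $Q$ there. A sheaf point is \emph{simple} if this length is one.

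We call a datum \emph{nondegenerate} if $I_{1}u=I_{2}u=0$ implies $u=0$. This
says that $\ker\beta/\im\alpha$ has no nonzero global section. For biquaternion
data it also says that the $2k+2$ rows of $\alpha$ are linearly independent
over $C$. When $Z$ is finite, it is slope stability of the rank two sheaf.

Let $T_{p}=p(p+1)/2$. Each integer $n\geq0$ can be written uniquely as
\begin{equation}
n=T_{p}+j,\qquad0\leq j\leq p.\label{pj}
\end{equation}

\begin{theorem}\label{main}
Let $k\geq1$ and $e,n\geq0$. Define $p$ and $j$ by Eq.(\ref{pj}), and put
$r=k-e-p$.
\begin{enumerate}
\item[(a)] A biquaternion datum of charge $k$ and type $(e,n)$ exists if and
only if $r\geq0$ and $j<T_{r+1}$.
\item[(b)] A nondegenerate one exists if and only if $r\geq1$ and
$j\leq T_{r}$.
\end{enumerate}
In both cases the datum can be chosen to be a limit of biquaternion data with
empty sheaf locus, and to have $Z$ equal to $e$ disjoint lines together with
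$n$ simple isolated points. The condition in (a) is necessary for ADHM data of
any rank.
\end{theorem}

For $e=0$ and small $k$, the possible values of $n$ are as follows.
\begin{center}
\begin{tabular}{c|l|l}
$k$ & all data & nondegenerate data\\ \hline
1 & 0, 1 & 0\\
2 & 0--3 & 0--2\\
3 & 0--6 & 0--4\\
4 & 0--8, 10 & 0--7\\
5 & 0--12, 15 & 0--11\\
6 & 0--17, 21 & 0--13, 15, 16\\
7 & 0--23, 28 & 0--18, 21, 22\\
8 & 0--26, 28--30, 36 & 0--24, 28, 29
\end{tabular}
\end{center}

\section{The $SL(2,C)$ (Weakly) $k$-Instanton Sheaves}

A biquaternion $c$ defines the line $\{\eta=c\,\zeta\}$ in $CP^{3}$, and we
call $c$ its \emph{centre}. These are exactly the lines disjoint from
$\ell_{\infty}$. Two of them meet if and only if $\det(c-c')=0$, that is, if
and only if their centres are null separated. Distinct real quaternions are
never null separated.

\subsection{The $\alpha$ matrix and costable conditions}

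We use two families of data. For the first, take lines $L_{0},\dots,L_{k}$ with
centres $c_{0},\dots,c_{k}$, and a matrix $g\in O(k+1,C)$ with rows and columns
numbered from $0$. Put
\begin{equation}
S=-g^{T}\diag(c_{0},\dots,c_{k})\,g,\qquad
A=S\text{ with column }0\text{ deleted}.\label{jnr}
\end{equation}
The matrix $S$ is symmetric, and $A^{\circledast}A$ is a submatrix of
$S^{\circledast}S=g^{T}\diag(\det c_{a})\,g$. Hence Eq.(\ref{quad}) holds for
all choices of centres. These are the complex JNR data.

\begin{proposition}\label{JNR}
Suppose that no entry of column $0$ of $g$ vanishes. Then $Z$ is the set of
points that lie on $L_{a}$ for at least two indices $a$. A point that lies on
exactly two of the lines, these being distinct, is simple. The datum is
nondegenerate if and only if the lines are not all in one plane.
\end{proposition}

\begin{pf}
Let $v$ be column $0$ of $g$. Up to the order of its rows, $\alpha$ sends
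$u\in C^{k}$ to $(S\zeta+\eta)\binom{0}{u}\in C^{k+1}\otimes C^{2}$. The vector
$u'=g\binom{0}{u}$ ranges over $v^{\perp}=\{u':\sum v_{a}u'_{a}=0\}$. After
multiplying by $g$, we find that $\alpha$ is equivalent to
\begin{equation}
v^{\perp}\ni u'\longmapsto\big((\eta-c_{a}\zeta)\,u'_{a}\big)_{a=0,\dots,k}.
\label{alphaJ}
\end{equation}
The two entries of $\eta-c_{a}\zeta$ generate the ideal of $L_{a}$, and the
dual of $v^{\perp}$ is $C^{k+1}/Cv$. Transposing gives
\begin{equation}
Q\cong\coker\Big(\cO(1)\xrightarrow{\ v\ }\bigoplus_{a=0}^{k}
\cO_{L_{a}}(1)\Big).
\end{equation}
This map is onto at points that lie on at most one line, and it is not onto at
the other points. Where exactly two distinct lines $L,L'$ meet, the cokernel is
$\cO_{L\cap L'}$, which has length one.

A linear relation among the rows of Eq.(\ref{alphaJ}) is a collection of linear
forms $h_{a}$, with $h_{a}$ vanishing on $L_{a}$, such that
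$\sum h_{a}u'_{a}=0$ on $v^{\perp}$. This means that $h_{a}=v_{a}h$ for a
single form $h$. So a nonzero relation exists exactly when some plane contains
all the lines.
\end{pf}

To get a closed form, let column $0$ of $g$ be $(1,\dots,1)^{T}/\sqrt{k+1}$.
For $i\geq1$ let column $i$ be $(1,\dots,1,-i,0,\dots,0)^{T}/\sqrt{i(i+1)}$,
with $i$ entries equal to $1$. Then Eq.(\ref{jnr}) becomes
\begin{gather}
\lambda_{i}=\frac{D_{i}}{\sqrt{k+1}},\qquad
b_{ii}=-\frac{c_{0}+\dots+c_{i-1}+i^{2}c_{i}}{i(i+1)},\qquad
b_{im}=b_{mi}=\frac{D_{i}}{\sqrt{m(m+1)}}\quad(i<m),\nonumber\\
D_{i}=\frac{i\,c_{i}-c_{0}-\dots-c_{i-1}}{\sqrt{i(i+1)}},
\label{closed}
\end{gather}
where the indices run from $1$ to $k$.

The three-instanton data of \cite{LLT} belong to this family. In terms of the
quaternion units $e_{1},e_{2},e_{3}$, they are the last three columns of
\begin{equation}
S=\begin{bmatrix}
0&ae_{1}&be_{2}&ce_{3}\\ ae_{1}&0&ce_{3}&be_{2}\\
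be_{2}&ce_{3}&0&ae_{1}\\ ce_{3}&be_{2}&ae_{1}&0
\end{bmatrix},\qquad a,b,c\in C.
\end{equation}
This matrix is diagonalized by a Hadamard matrix with entries $\pm1/2$. Its
eigenvalues are $\pm ae_{1}\pm be_{2}\pm ce_{3}$ with an even number of minus
signs. So this datum has sheaf points if and only if
$(a^{2}+b^{2})(b^{2}+c^{2})(c^{2}+a^{2})=0$. The condition found in \cite{LLT}
is the vanishing of the first factor.

For the second family, take lines $L_{1},\dots,L_{k}$ with centres
$c_{1},\dots,c_{k}$, and linear forms $f_{1},\dots,f_{k}$ in $z,w$. Put
\begin{equation}
b=-\diag(c_{1},\dots,c_{k}),\qquad\lambda_{i}\zeta=\binom{f_{i}}{0}.
\label{null}
\end{equation}
Then $[X,Y]=0$ and $IJ=0$, so this is a biquaternion datum. It is degenerate.
If $f_{i}\neq0$, then $f_{i}$ vanishes at a single point $P_{i}$ of $L_{i}$,
and we may prescribe this point freely.

\begin{proposition}\label{NULL}
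If the lines are distinct and all $f_{i}\neq0$, then $Z$ consists of the
intersection points of the lines together with $P_{1},\dots,P_{k}$. If no three
lines meet at a point and no $P_{i}$ is an intersection point, then all sheaf
points are simple.
\end{proposition}

\begin{pf}
Here $Q$ is the cokernel of $(f_{i}):\cO\to\bigoplus_{i}\cO_{L_{i}}(1)$. Away
from the $P_{i}$ we argue as in Proposition~\ref{JNR}. Near a point $P_{i}$
that lies on no other line, $Q\cong\cO_{L_{i}}/(f_{i})$ has length one.
\end{pf}

\subsection{Explicit data of every allowed type}

For $t\neq0$ and $u<0$, let $M_{t}$, $M'_{t}$ and $K_{u}$ be the lines with
centres
\begin{equation}
\begin{pmatrix}t&t^{2}\\0&0\end{pmatrix},\qquad
\begin{pmatrix}0&0\\t&t^{2}\end{pmatrix},\qquad
\begin{pmatrix}u&0\\0&u\end{pmatrix}.\label{lines}
\end{equation}
We only use $t>0$. The lines $M_{t}$ lie in the plane $y=0$, and for $t\neq t'$
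\begin{equation}
M_{t}\cap M_{t'}=[-tt':0:-(t+t'):1].
\end{equation}
These points are distinct for distinct pairs, and none is on the axis $x=y=0$.
The same holds for the lines $M'_{t}$ in the plane $x=0$. The line $M_{t}$
meets $M'_{t'}$ only if $t=t'$, and then they meet at $[0:0:-t:1]$. Finally,
$K_{u}$ meets none of the other lines, since the relevant determinants are
$u(u-t)$, $u(u-t^{2})$ and $(u-u')^{2}$.

For $0\leq s\leq\min(a,a')$ and $h\geq0$, let $\Gamma(a,a',s,h)$ be the
configuration
\begin{equation}
M_{1},\dots,M_{a},\qquad M'_{a-s+1},\dots,M'_{a-s+a'},\qquad
K_{-1},\dots,K_{-h}.
\end{equation}
No three of its lines meet at a point, and it has $T_{a-1}+T_{a'-1}+s$
intersection points.

We now prove the existence statements of Theorem~\ref{main}, first for $e=0$.

\emph{Case 1: $r\geq1$ and $j\leq T_{r}$.} Let $q\geq1$ be the least integer
with $j\leq T_{q}$, and put $s=j-T_{q-1}$. Then $q\leq r$, $0\leq s\leq q$ and
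$s\leq j\leq p$. The configuration $\Gamma(p+1,q,s,r-q)$ has $k+1$ lines and
\begin{equation}
T_{p}+T_{q-1}+s=n
\end{equation}
intersection points. It is not planar, because $k+1$ coplanar lines with no
triple point meet in $T_{k}$ points, whereas $n<T_{p+1}\leq T_{k}$. By
Proposition~\ref{JNR}, inserting its centres into Eq.(\ref{closed}) gives a
nondegenerate datum with exactly $n$ sheaf points, all simple.

\emph{Case 2: $r\geq0$ and $j=T_{r}+s$ with $0\leq s\leq r$.} This covers all
remaining values in part (a). Again $s\leq j\leq p$. We insert the $k$ lines of
$\Gamma(p,r,s,0)$ into Eq.(\ref{null}), with each $f_{i}=z$. The point $P_{i}$
then has $z=0$, so it is not an intersection point. By Proposition~\ref{NULL},
the sheaf points are simple and their number is
\begin{equation}
T_{p-1}+T_{r-1}+s+(p+r)=n.
\end{equation}

For $e>0$, start from the datum of charge $k-e$ and type $(0,n)$ just
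constructed, which is empty if $k=e$. Choose $e$ unused lines $K_{u}$. Enlarge
$\lambda$ by $e$ zero entries, and enlarge $b$ by the diagonal block formed by
the negatives of their centres. Each new line adds to $Q$ a direct summand
$\cO_{K_{u}}(1)$, with Hilbert polynomial $l+2$. Nondegeneracy is unaffected.
Such a block is decoupled, so it changes the monad but not the gauge field.

\subsection{The sheaves as limits of bundles}

Let $\mathcal{A}_{k}$ be the variety of biquaternion data of charge $k$. The
pair $(\lambda,b)$ has $4k+2k(k+1)$ complex entries. Eq.(\ref{quad}) imposes
$3k(k-1)/2$ equations, namely the vanishing of the traceless part of
$(A^{\circledast}A)_{im}$ for $i<m$.

Consider a datum $A_{\ast}$ with $\lambda=0$ and $b=-\diag(c_{i})$, where the
lines are pairwise skew. At $A_{\ast}$ the linearized $(i,m)$ equation is the
vanishing of the traceless part of
$(c_{i}-c_{m})^{\circledast}\,\delta b_{im}$. Since $c_{i}-c_{m}$ is
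invertible, the linearized equations are independent. Thus $\mathcal{A}_{k}$ is
smooth at $A_{\ast}$, of dimension $8k+k(k-1)/2$. The data $A_{\ast}$ form an
irreducible set of smooth points, so they all lie on one and only one
irreducible component $\mathcal{A}_{k}^{0}$. Subtracting the dimension of the
symmetry group $O(k,C)\times SL(2,C)$ leaves $8k-3$ complex parameters. So
$\mathcal{A}_{k}^{0}$ is the family with $16k-6$ real parameters.

In Eq.(\ref{jnr}) we may assume $g\in SO(k+1,C)$, because changing the sign of
a row of $g$ does not change $S$. The family of Eq.(\ref{jnr}) is therefore
irreducible, and at $g=1$ it contains the data $A_{\ast}$. The family of
Eq.(\ref{null}) is a linear space, and it also contains them. Hence both
families lie in $\mathcal{A}_{k}^{0}$. They include the examples with $e>0$,
for which $g$ has an identity block or some $f_{i}$ vanish.

The condition $Z=\emptyset$ is Zariski open. By Proposition~\ref{JNR} it holds
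somewhere on $\mathcal{A}_{k}^{0}$, so it holds on a dense subset. We conclude
that all the data of subsection B are limits of data that define bundles.

\section{The Possible Types of Instanton Sheaves}

In this section $(X,Y,I,J)$ is an arbitrary ADHM datum of any rank. We use
Eq.(\ref{adhm}) but no symmetry of the matrices.

\subsection{The $\beta$ matrix and stable conditions}

Regard $X,Y,I,J$ as maps of bundles on the line $CP^{1}$ with coordinates
$[z:w]$. We call a subsheaf $V\subset\cO(1)^{k}$ \emph{invariant} if $XV$ and
$YV$ are contained in $V(1)$. Let $U$ be the smallest invariant subsheaf that
contains the image of $I:\cO^{N}\to\cO(1)^{k}$. It is a vector bundle that
injects into $\cO(1)^{k}$, so
\begin{equation}
U\cong\bigoplus_{i=1}^{d}\cO(1-a_{i}),\qquad a_{i}\geq0.\label{U}
\end{equation}
Let $\pi$ be the projection $[x:y:z:w]\mapsto[z:w]$. It is finite on $Z$,
because $Z$ is projective and disjoint from $\ell_{\infty}$.

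\begin{lemma}\label{push}
We have $\pi_{\ast}Q\cong\cO(1)^{k}/U$, with $x$ and $y$ acting as $-X$ and
$-Y$. Consequently
\begin{equation}
e=k-d,\qquad n=a_{1}+\dots+a_{d}.\label{en}
\end{equation}
\end{lemma}

\begin{pf}
There is a natural map $\cO(1)^{k}\to\pi_{\ast}Q$. We examine it on the chart
$w=1$, the chart $z=1$ being the same. There $Q=C[x,y,z]^{k}/\im\beta$. For
$v\in C[z]^{k}$ we have $xv=-Xv$ and $yv=-Yv$ in $Q$, so $C[z]^{k}\to Q$ is
onto. Its kernel is invariant and contains $\im I$, so it contains $U$.

Conversely, $X$ and $Y$ commute on $C[z]^{k}/U$ by Eq.(\ref{adhm}). This
quotient is therefore a $C[x,y,z]$-module with $x=-X$ and $y=-Y$. The natural
map from $C[x,y,z]^{k}$ onto it kills $\im\beta$. Hence the kernel above is
exactly $U$. Finally,
$\chi(Q(l))=k(l+2)-\sum_{i}(l+2-a_{i})$, which gives Eq.(\ref{en}).
\end{pf}

\subsection{The splitting type of $U$}

Let $s_{i}$ be the number of times $i$ occurs among $a_{1},\dots,a_{d}$. Let
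$m$ be the largest of these numbers $a_{1},\dots,a_{d}$, with $m=0$ if $d=0$.

\begin{lemma}\label{split}
(i) $s_{i}\geq1$ for $1\leq i\leq m$.

(ii) If $s_{h}=1$ for some $h\geq2$, then $s_{i}\leq1$ for all $i>h$.
\end{lemma}

\begin{pf}
Let $U_{i}$ be the sum of those summands in Eq.(\ref{U}) that have degree at
least $1-i$. A line bundle has no nonzero map to a line bundle of lower degree.
Using Eq.(\ref{adhm}) for the last inclusion, we get
\begin{equation}
XU_{i},\ YU_{i}\subset U_{i+1}(1),\qquad\im I\subset U_{1},\qquad
[X,Y]U\subset U_{1}(2).\label{filt}
\end{equation}
By minimality, an invariant subsheaf of $U$ that contains $U_{1}$ equals $U$.

(i) Suppose $s_{i}=0$ with $i\geq1$. Then $U_{i}=U_{i-1}$ is invariant and
contains $U_{1}$. Hence $U_{i-1}=U$ and $m<i$.

(ii) The maps $U_{i}/U_{i-1}\to(U_{i+1}/U_{i})(1)$ induced by $X$ and $Y$ go
from $\cO(1-i)^{s_{i}}$ to $\cO(1-i)^{s_{i+1}}$. They are therefore constant
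matrices $X_{i}$ and $Y_{i}$. By Eq.(\ref{filt}),
\begin{equation}
X_{h}Y_{h-1}=Y_{h}X_{h-1}.\label{comm}
\end{equation}
Since $s_{h}=1$, the matrices $X_{h-1},Y_{h-1}$ are rows and $X_{h},Y_{h}$ are
columns. The two rows are not both zero. Otherwise $U_{h-1}$ would be a proper
invariant subsheaf containing $U_{1}$. So Eq.(\ref{comm}) shows that $X_{h}$
and $Y_{h}$ are linearly dependent. Replacing $X,Y$ by two independent constant
linear combinations changes neither $U$ nor Eq.(\ref{filt}). We may thus assume
$Y_{h}=0$, that is, $YU_{h}\subset U_{h}(1)$.

Starting from $V_{h-1}=U_{h-1}$ and $V_{h}=U_{h}$, we construct an increasing
chain of subbundles of $U$ such that, for $i\geq h$,
\begin{equation}
V_{i}/V_{i-1}\cong\cO(1-i),\qquad XV_{i-1}\subset V_{i}(1),\qquad
YV_{i}\subset V_{i}(1).\label{chain}
\end{equation}
Suppose $V_{i}\neq U$ has been constructed. Then $X$ induces a map
\begin{equation}
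\varphi:\cO(-i)\cong(V_{i}/V_{i-1})(-1)\longrightarrow U/V_{i}.
\end{equation}
If $\varphi$ vanished at a point with ideal sheaf $\mathfrak{m}$, then
$V_{i}+\mathfrak{m}U$ would be a proper invariant subsheaf of $U$ containing
$U_{1}$. So $\varphi$ vanishes nowhere, and its image is a subbundle. Let
$V_{i+1}$ be the preimage of this subbundle in $U$. The first two conditions in
Eq.(\ref{chain}) hold for $i+1$ by construction. Locally,
$V_{i+1}=V_{i}+XV_{i}$ and
\begin{equation}
YXV_{i}\subset XYV_{i}+U_{1}\subset V_{i+1},
\end{equation}
so the third holds as well.

The chain ends at $U$. Hence $U/U_{h}$ has a filtration with successive
quotients $\cO(-h),\cO(-h-1),\dots$, in this order. All the extensions split,
because $\operatorname{Ext}^{1}(\cO(-i'),\cO(-i))=H^{1}(\cO(i'-i))=0$ for
$i'>i$. The summands of $U/U_{h}$ therefore have distinct degrees, which proves
(ii).
\end{pf}

\subsection{The gaps}

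We now prove the necessity statements of Theorem~\ref{main}. By
Lemma~\ref{split}(i), we can remove one copy of each of $1,\dots,m$ from the
list $a_{1},\dots,a_{d}$. Let $\mu_{1}\leq\dots\leq\mu_{d-m}$ be the remaining
entries. Then
\begin{equation}
n=T_{m}+\mu_{1}+\dots+\mu_{d-m},\qquad0\leq\mu_{i}\leq m.\label{sum}
\end{equation}
If a value $v\geq3$ occurs among the $\mu_{i}$, then $s_{v}\geq2$. By
Lemma~\ref{split} we get $s_{v-1}\geq2$, so $v-1$ also occurs among the
$\mu_{i}$. Consequently
\begin{equation}
\mu_{1}\leq2,\qquad\mu_{i+1}\leq\max(\mu_{i}+1,2),\label{step}
\end{equation}
and hence $\mu_{i}\leq i+1$.

Eq.(\ref{sum}) gives
\begin{equation}
T_{m}\leq n\leq T_{m}+(d-m)m\leq T_{d}.\label{range}
\end{equation}
So $m\leq p\leq d$, and $r=d-p\geq0$. The last $p-m$ of the $\mu_{i}$ have sum
at most $(p-m)m\leq T_{p}-T_{m}$, and there are exactly $r$ others. Therefore
\begin{equation}
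j=n-T_{p}\leq\mu_{1}+\dots+\mu_{r}\leq2+3+\dots+(r+1)=T_{r+1}-1.\label{jbound}
\end{equation}
This is the condition in (a).

Suppose now that the datum is a nondegenerate biquaternion datum. The two
columns of $I$ are then independent sections of $U$, so
$2s_{0}+s_{1}=h^{0}(U)\geq2$. Thus $s_{0}\geq1$ or $s_{1}\geq2$. In either case
$d>m$ and $\mu_{1}\leq1$. Since $d>m$, the last inequality in Eq.(\ref{range})
is strict, so $r\geq1$. Eq.(\ref{step}) now gives $\mu_{i}\leq i$, and the
first inequality in Eq.(\ref{jbound}) gives $j\leq T_{r}$. This is the
condition in (b), and the proof of Theorem~\ref{main} is complete.

The same argument bounds the isolated sheaf points when $Z$ also contains
curves. These points contribute to the torsion of $\cO(1)^{k}/U$. The
saturation of $U$ has degree at most $d$, while $\deg U=d-n$. So there are at
most $n\leq T_{k-e}$ isolated sheaf points.

\section{Sheaf Loci and Higher Rank}

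\subsection{Distinct sheaf points}

The gaps disappear if multiplicities are ignored.

\begin{theorem}
A biquaternion datum of charge $k$ with exactly $\nu$ distinct sheaf points
exists if and only if $0\leq\nu\leq k(k+1)/2$. For $k\geq2$, a nondegenerate
one exists if and only if $0\leq\nu\leq k(k-1)/2+1$.
\end{theorem}

\begin{pf}
The upper bounds follow from Theorem~\ref{main}, since $\nu\leq n$. That
theorem also settles the cases $k=1$ and $\nu\leq1$.

Let $2\leq\nu\leq T_{k-1}+1$. Choose $p$ with $1\leq p\leq k-1$ and
$T_{p-1}+2\leq\nu\leq T_{p}+1$. We can write $\nu=T_{p}-2\tau+s$ with
$s\in\{0,1\}$ and $0\leq2\tau<p$. Take $p$ lines $M_{t}$ whose parameters
include exactly $\tau$ pairs $\{t,1/t\}$ with $t\neq1$, and add the line
$y=x+w=0$. The added line passes through $M_{t}\cap M_{t'}$ exactly when
$tt'=1$. So these $p+1$ lines of the plane $y=0$ have
$T_{p-1}+(p-2\tau)=T_{p}-2\tau$ distinct intersection points.

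Now add $k-p\geq1$ general lines. If $s=1$, let the first of them pass through
a general point of one of the lines in the plane. The configuration is not
planar and has $\nu$ intersection points. Proposition~\ref{JNR} gives the
required nondegenerate datum.

For $T_{k-1}\leq\nu\leq T_{k}$, apply Proposition~\ref{NULL} to
$M_{1},\dots,M_{k}$. Put $T_{k}-\nu$ of the points $P_{i}$ at intersection
points, and the others away from the intersection points.
\end{pf}

\subsection{Prescribed sheaf loci}

If the charge is allowed to vary, there is only the obvious restriction on $Z$.

\begin{theorem}
A Zariski closed subset of $CP^{3}$ is the sheaf locus of some nondegenerate
biquaternion datum if and only if it is disjoint from $\ell_{\infty}$.
\end{theorem}

\begin{pf}
Such a set is a finite union of isolated points and irreducible curves. Take
two general lines through each isolated point, and two further general lines.
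Proposition~\ref{JNR} gives a nondegenerate datum whose sheaf locus is the set
of isolated points. It remains to append, for each curve $\Sigma$, a block with
$\lambda=0$ and sheaf locus $\Sigma$. Such blocks are perverse instantons of
rank zero \cite{HL}. We build a symmetric one by the classical method of theta
characteristics.

Let $\sigma:\tilde{\Sigma}\to\Sigma$ be the normalization. Every smooth complex
projective curve has a line bundle $\theta$ with
$\theta^{2}\cong\omega_{\tilde{\Sigma}}$ and $H^{0}(\theta)=H^{1}(\theta)=0$
(see \cite[Section 4]{Beau}). Its direct image under the finite map $\pi\sigma$
has no cohomology, so it is $\cO(-1)^{\deg\Sigma}$. Duality for $\pi\sigma$
gives a perfect symmetric pairing of this bundle into
$\omega_{CP^{1}}=\cO(-2)$, namely the trace of the product. This is a constant
nondegenerate symmetric form, and multiplication by $-x$ and by $-y$ is
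self-adjoint for it. In an orthonormal basis these multiplications are
commuting symmetric matrices $X,Y$, linear in $z,w$. With $\lambda=0$ we have
$U=0$, and Lemma~\ref{push} gives $Q\cong(\sigma_{\ast}\theta)(2)$. Its support
is $\Sigma$.
\end{pf}

\subsection{Reflexive instanton sheaves of higher rank}

We use the following correspondence of Frenkel and Jardim
\cite[Main Theorem and Proposition 22]{FJ}. The torsion-free instanton sheaves
of rank $N$ and charge $k$ framed on $\ell_{\infty}$ are the sheaves
$E=\ker\beta/\im\alpha$ of the ADHM data with $\beta$ everywhere surjective.
Such an $E$ is reflexive if and only if $\alpha$ is injective outside a finite
set. In rank two, a reflexive $E$ is locally free \cite[Proposition 21]{FJ}.
For higher rank we obtain the complete list of possible singularity counts.

\begin{theorem}
Let $N\geq3$ and $k\geq1$, and write $n=T_{p}+j$ as in Eq.(\ref{pj}). A framed
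reflexive instanton sheaf $E$ of rank $N$ and charge $k$ with
$\mathcal{E}xt^{1}(E,\cO)$ of length $n$ exists if and only if $p\leq k$ and
$j<T_{k-p+1}$. It can be chosen to have $n$ distinct singular points.
\end{theorem}

\begin{pf}
Dualizing the monad gives $\mathcal{E}xt^{1}(E,\cO)=\coker\alpha^{T}$. This is
the sheaf $Q$ of the ADHM datum $(X^{T},Y^{T},J^{T},-I^{T})$, so the condition
is necessary by Theorem~\ref{main}.

Conversely, take a biquaternion datum with $n$ simple sheaf points and no
others. Append $N-2$ zero rows to $J$. Append to $I$ one general column of
linear forms in $z,w$, and $N-3$ zero columns. Neither Eq.(\ref{adhm}) nor
$\coker\alpha^{T}$ changes. At each sheaf point the old cokernel of $\beta$ is
one-dimensional and $(z,w)\neq(0,0)$, so the general column spans it. The new
$\beta$ is therefore surjective everywhere.
\end{pf}

\section{Conclusion}

We have constructed $SL(2,C)$ YM (weakly) instanton sheaves of every
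topological charge, which answers the existence question of \cite{LLT}. In the
nondegenerate examples, the isolated sheaf points are the intersections of
twistor lines with null separated centres. Together with one diagonal family,
these data realize every Hilbert polynomial that the complex ADHM equations
allow, and they do so inside the family with $16k-6$ real parameters. The
bounds and the gaps both come from the splitting type of a single vector bundle
on $CP^{1}$.

We have not determined the irreducible components of the space of data of a
given type. Nor have we determined how the total $n$ can be divided into local
multiplicities.

\end{document}
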